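# The Aistleitner–Hinrichs–Rudolf bound by a single count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aistleitner, Hinrichs and Rudolf proved that any $n$ points in $[0,1]^d$ miss an axis-parallel box of volume at least $\log_2 d/(4(n+\log_2 d))$. The known proofs first reduce to about $\log_2 d$ points and then treat that case by a separate argument. We give a one-paragraph proof without the reduction. It uses the point set only through the fact that it has $2^n$ subsets.

## 1. The theorem and previous work

A *box* is a product $\prod_{i=1}^d[a_i,b_i)$ with $0\le a_i<b_i\le1$. The *dispersion* of a finite set $T\subset[0,1]^d$ is the supremum of the volumes of the boxes disjoint from $T$. Let $\operatorname{disp}^*(n,d)$ be the infimum of the dispersion over all $n$-point sets, and let
$$N(\varepsilon,d)=\min\{n:\operatorname{disp}^*(n,d)\le\varepsilon\}.$$
The main theorem of Aistleitner, Hinrichs and Rudolf [1] states that, for all positive integers $n$ and $d$,
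$$
\operatorname{disp}^*(n,d)\ \ge\ \frac{\log_2 d}{4(n+\log_2 d)}. \tag{1}
$$

The simplest proofs I know are the original one and its variants by Dumitrescu and Jiang [4, Section 2] and by Hinrichs, Prochno, Ullrich and Vybíral [5, Section 3]. All three have two stages.

1. **Reduction to few points.** Cut the cube into slabs, an idea going back to [3]. Apply the pigeonhole principle to the points to find a slab containing at most about $\log_2 d$ of them. In [1] and [5] this is expressed as an inequality between $\operatorname{disp}^*(n,d)$ and $\operatorname{disp}^*(\ell,d)$, obtained by rescaling.
2. **The case of few points.** Encode those points in a binary matrix and apply the pigeonhole principle again, to its columns. An empty box comes from a constant column or two equal columns [1, 4], or from two equal or complementary columns [5].

Stronger bounds are known in various ranges. Bukh and Chao [2] proved
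$$\operatorname{disp}^*(n,d)\ge \frac{2d}{en}\bigl(1-4dn^{-1/d}\bigr),$$
which is positive for $n>(4d)^d$. Trödler, Volec and Vybíral [7] used bounds for cover-free families to prove $N(\varepsilon,d)\ge c\log d/(\varepsilon^2\log(1/\varepsilon))$ for $1/(4\sqrt d)<\varepsilon<1/4$, and they treated smaller $\varepsilon$ in [8]. Wengiel [9] determined $N(\varepsilon,d)$ within a factor $O(\log d)$ for all $d\ge2$ and $\varepsilon\le1/4$. These results have longer proofs, and they have restricted ranges or unspecified constants. The papers [8] and [9] also use the slab reduction.

**What is new** here is a proof in one stage, which handles all $n$ and $d$ by one count. It gives the following statement.

**Theorem.** *Let $n,d\ge1$ and $L=\log_2(2d)$. Every $n$-point set $T\subset[0,1]^d$ is disjoint from some box of volume at least*
$$\frac{L}{4(n+L)}.$$

Since $x/(n+x)$ increases with $x\ge0$, this implies (1) for all $n$ and $d$. The slight gain from $d$ to $2d$ is not new, as it also follows from the inequalities in [5, Section 3].

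## 2. The proof

A box $S$ has $2d$ *halves*, each obtained by replacing one side of $S$ by its lower or upper half. If $H\ne H'$ are halves of $S$, then $H\setminus H'$ is the intersection of $H$ with the half opposite to $H'$. This is $S$ with one or two different sides halved, so it is a box of volume at least $\operatorname{vol}(S)/4$.

**Proof of the Theorem.** Put $k=\lfloor n/L\rfloor+1$. Cut $[0,1)^d$ into $k$ disjoint slabs of volume $1/k$, and paint one half of each slab. There are $(2d)^k=2^{kL}>2^n$ ways to do this, so two different paintings cover the same subset of $T$. In some slab they paint different halves $H$ and $H'$, and these halves contain the same points of $T$. Hence $H\setminus H'$ is a box disjoint from $T$, of volume at least
$$
\frac1{4k}\ \ge\ \frac{1}{4(n/L+1)}\ =\ \frac{L}{4(n+L)}. \qquad\blacksquare
$$

Explicitly, the slabs are the boxes $[\frac{r-1}{k},\frac rk)\times[0,1)^{d-1}$ for $r=1,\dots,k$. Points of $T$ with a coordinate equal to $1$ are never painted and need no separate treatment.

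## 3. Comparison with the earlier proofs

The slabs and quarter-boxes come from [1]. For $k=1$ the count is essentially the few-points argument of [1] and [5], and using both lower and upper halves corresponds to the complementary columns of [5]. The counting principle is the standard information bound of search theory: $n$ yes/no answers distinguish at most $2^n$ possibilities.

The change is in the objects counted, which are paintings of the whole cube. Their number can be made to exceed $2^n$ however large $n$ is, so there is no need to make $n$ small first. The proof never looks for a sparse slab and never counts the points in any region.

Compared with each of [1, 4, 5], this removes the reduction stage and leaves one application of the pigeonhole principle instead of two. Compared with [1], it also removes the auxiliary dispersion relative to a sub-box, the rescaling, the constant-column case, the limiting argument and the separate case $d=1$.

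The count also explains the form of the bound. A set that meets every box of volume at least $1/(4k)$ must distinguish all paintings. A painting carries $k\log_2(2d)$ bits, and each point reveals at most one.

Both corollaries in [1] follow directly from the Theorem:
$$
N(\varepsilon,d)\ge\Bigl(\frac1{4\varepsilon}-1\Bigr)\log_2(2d)\quad(0<\varepsilon<\tfrac14),
\qquad
\liminf_{n\to\infty}n\operatorname{disp}^*(n,d)\ge\frac{\log_2(2d)}4 .
$$

The constant $4$ cannot be lowered. Sosnovec [6] proved that $N(\varepsilon,d)$ is bounded independently of $d$ for every fixed $\varepsilon>1/4$, whereas $L/(n+L)\to1$ as $d\to\infty$ with $n$ fixed.

## 4. Boxes containing few points

This section is not needed for (1). Theorem B of [5] states that, for any $n$ points, the supremum of the volumes of boxes containing at most $s$ of them is at least
$$\frac18\min\Bigl\{1,\frac{s+\log_2d}{n}\Bigr\}.$$
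Combining our count with the device from [5] of ignoring some points gives a slightly stronger statement.

**Proposition.** *Let $n,d\ge1$ and $s\ge0$ be integers, and put $M=2s+2+\log_2 d$. For every $n$-point set $T\subset[0,1]^d$, some box of volume at least*
$$\frac{M}{4(n+M)}\ \ge\ \frac18\min\Bigl\{1,\frac Mn\Bigr\}$$
*contains at most $s$ points of $T$.*

**Proof.** Use $k=\lfloor n/M\rfloor+1$ slabs. It suffices to find a box of volume at least $1/(4k)$ with at most $s$ points. If some slab contains at most $2s$ points, one of two opposite halves of it will do.

Otherwise delete $2s+1$ points from each slab. The number of remaining points is
$$n-k(2s+1)<k(M-2s-1)=k\log_2(2d).$$
The count in Section 2 therefore gives halves $H\ne H'$ of one slab that contain the same remaining points. The disjoint boxes $H\setminus H'$ and $H'\setminus H$ each have volume at least $1/(4k)$. They meet $T$ only in the $2s+1$ deleted points of that slab, so one of them contains at most $s$ points. $\blacksquare$
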